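\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\OM}{OM}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
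\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\DIV}{div}

\title[The Onsager-Machlup function of anisotropic Brownian motions]{The Onsager-Machlup function and most probable paths of anisotropic Brownian motions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Developing a Euclidean Brownian motion with non-scalar covariance onto a Riemannian manifold gives an anisotropic process that is in general not Markov. Its most probable paths have so far been defined through the driving process, because its own Onsager-Machlup function was unknown. We determine this function for every manifold, every positive definite covariance and every curve of finite energy, allowing also a drift and a time-dependent covariance. The scalar curvature of the isotropic theory is replaced by a sum of sectional curvatures with positive weights. The resulting most probable paths satisfy the equations of Grong and Sommer with an additional force and an additional torque, both of which vanish on locally symmetric spaces. On spheres and hyperbolic spaces of any dimension we determine exactly which solutions are most probable.
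\end{abstract}

\maketitle

\section{Introduction}
A covariance $\Sigma$ at a point $x$ of a Riemannian manifold $M$ determines a process $X_t$ whose infinitesimal steps have, as their covariance, the parallel translate of $\Sigma$ along the path travelled so far. Such anisotropic Brownian motions supply geometric statistics with analogues of normal distributions \cite{SoSv}. Grong and Sommer \cite[Theorem~5.1]{GS1} found a system of differential equations for their most probable paths. Two things are left open by that theorem. First, probability is measured there on the Euclidean process that drives $X_t$, so the theorem does not say which curves in $M$ the process itself is most likely to follow. Second, the equations are only a necessary condition.

We settle the first question in general and the second in constant curvature. Let $\gamma$ be a curve of finite energy starting at $x$, let $\Sigma_t$ be the parallel translate of $\Sigma$ along $\gamma$, and let $f_1,\dots,f_d$ be a parallel orthonormal eigenframe of $\Sigma_t$. We prove that the probability of $X_t$ staying within Riemannian distance $\ve$ of $\gamma(t)$ on $[0,T]$ is asymptotic to a factor independent of $\gamma$ times
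$$\exp\Big(-\int_0^T \Big(\frac12\langle \Sigma_t^{-1}\dot\gamma,\dot\gamma\rangle_g-\sum_{i<j}\beta_{ij}\sec(f_i,f_j)\Big)dt\Big).$$
The weights $\beta_{ij}$ are positive and depend only on the eigenvalues of $\Sigma$. From this we derive the equations for the paths that are most probable on the manifold. On locally symmetric spaces these paths are the ones studied in \cite{GS1}, while already on surfaces of non-constant curvature they are different. On spheres and hyperbolic spaces, we show that a solution is most probable if and only if its length does not exceed the first zero of one scalar function.

\subsection{Background}
For Brownian motion with drift on a Riemannian manifold, the Onsager-Machlup function was found by Takahashi and Watanabe \cite{TW} and by Fujita and Kotani \cite{FK}. Less regular curves were treated in \cite{Zei,Cap}, time-dependent metrics in \cite{CP}, and the hypoelliptic Brownian motion of the Heisenberg group in \cite{CG}. For anisotropic processes, Sommer and Svane \cite{SoSv} proposed working with the driving process instead, and this approach was developed in \cite{GS1,GS2}. It is pointed out in \cite[Section~2.3]{GS2} that no expression for the Onsager-Machlup function is known, even with constant covariance of full rank and no drift. Our proof perturbs the first Dirichlet eigenfunction of a ball, an idea taken from \cite{FK}, and uses the perturbed test functions of averaging theory \cite{PSV}. The new difficulties are the randomly rotating eigenframe and a velocity that is only square integrable. We do not treat degenerate covariances or curves of infinite energy.

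On surfaces of constant curvature, the equations of \cite{GS1} were integrated in that paper. On $S^2$ the question of optimality is a problem in almost-Riemannian geometry. Optimal syntheses from points of the singular set were studied in \cite{BCC,BCPS}. Our problem corresponds to starting at a pole, a case listed as open in the conclusion of \cite{BS}. In higher dimensions, sub-Riemannian geodesic flows of Manakov type on orthogonal groups are known to be integrable, see \cite{JSV}. We use the classical link between the C.~Neumann system and Schr\"odinger operators \cite{Mos}, together with a residue argument modelled on Chebyshev-type extremal problems.

\subsection{Outline}
Section~\ref{sec:frame} fixes notation and introduces coordinates on the frame bundle around a moving point. In Section~\ref{sec:OM} we define the weights and state the asymptotic formula, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:dynamics} contains the equations for most probable paths and their consequences, and Section~\ref{sec:spaceforms} the classification in constant curvature. An estimate for the heat equation in a ball is deferred to Appendix~\ref{sec:kernel}.

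\section{Frame bundle geometry and tube coordinates} \label{sec:frame}
\subsection{The frame bundle and the process}
Let $(M,g)$ be a connected Riemannian manifold of dimension $d\geq2$, with orthonormal frame bundle $\pi:OM\to M$, tautological form $\theta$ and Levi-Civita connection form $\omega$. For $a\in\R^d$ and $A\in\so(d)$, the vector fields $H_a$ and $\xi_A$ are defined by $(\theta,\omega)(H_a)=(a,0)$ and $(\theta,\omega)(\xi_A)=(0,A)$. The sectional curvature of an orthonormal pair is $\sec(a,b)=\langle R(a,b)b,a\rangle$, and $R_f$ denotes the curvature tensor written in the frame $f$.

We use the conventions of \cite{GS1} for two-vectors: $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$, $\langle A,B\rangle=-\frac12\tr AB$ and $R(a\wedge b)=R(a,b)$. Then $\langle A,a\wedge b\rangle=\langle Aa,b\rangle$, and $R_f$ is a symmetric operator on $\so(d)$.

Suppose that $f(r,s)$ is a family of frames with $\partial_rf=H_{a(r,s)}$, and put $w=\theta(\partial_sf)$ and $A=\omega(\partial_sf)$. The structure equations give
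\begin{equation}\label{structure}
\partial_rw=\partial_sa+Aa,\qquad \partial_rA=R_f(a,w).
\end{equation}

Fix $x\in M$, $T>0$ and a positive definite symmetric map $\Sigma$ of $T_xM$. Let $f^x$ be an orthonormal eigenframe, in which $\Sigma$ has the matrix
$$C=\Lambda^2,\qquad \Lambda=\diag\{\lambda_1,\dots,\lambda_d\},\qquad \lambda_1\geq\dots\geq\lambda_d>0.$$
With $B_t$ a standard Brownian motion in $\R^d$, the anisotropic Brownian motion is
$$X_t=\pi(U_t),\qquad dU_t=\sum_{k=1}^d\lambda_kH_{e_k}|_{U_t}\circ dB^k_t,\qquad U_0=f^x.$$
We only observe $U_t$ while it remains in a compact set, so explosion plays no role.

A curve $\gamma:[0,T]\to M$ has \emph{finite energy} if it is absolutely continuous with $|\dot\gamma|\in L^2$. For such a curve with $\gamma(0)=x$, we write $f(t)$ for the parallel translate of $f^x$, and
$$v(t)=f(t)^{-1}\dot\gamma(t),\qquad \Sigma_t=f(t)Cf(t)^{-1},\qquad E(\gamma)=\frac12\int_0^T\langle C^{-1}v,v\rangle\,dt.$$
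The minimizers of $E$ with $\gamma(T)=y$ are called \emph{development most probable} in \cite{GS2}. According to \cite[Theorem~5.1]{GS1}, they satisfy
\begin{equation}\label{GS}
D_t\dot\gamma=\Sigma_tR(\chi)\dot\gamma,\qquad D_t\chi=\dot\gamma\wedge\Sigma_t^{-1}\dot\gamma,\qquad\chi(T)=0,
\end{equation}
for a two-vector field $\chi$ along $\gamma$.

\subsection{Coordinates around a moving point}
For $p\in OM$ and small $z\in\R^d$, put
$$\Psi(p,z)=(\pi(p),e^{H_z}p)\in M\times OM.$$
This map is a diffeomorphism near $OM\times\{0\}$, and the distance from $\pi(p)$ to $\pi(e^{H_z}p)$ is $|z|$. We will use it for the pair $(\gamma(t),U_t)$. Its advantage over Fermi coordinates is that the tube is a round ball in $z$ while the leading part of the covariance of $z$ is the constant matrix $C$.

\begin{lemma}\label{lem:coord}
For $a,b\in\R^d$, the tangent vector $(pb,H_a)$ of $M\times OM$ at $\Psi(p,z)$ has the components
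\begin{align*}
\dot z&=a-b-\tfrac16R_p(2a+b,z)z+O(|z|^3),\\
\theta(\dot p)&=b,\qquad\omega(\dot p)=\tfrac12R_p(a+b,z)+O(|z|^2).
\end{align*}
The remainders are smooth in $(p,z)$ and linear in $(a,b)$.
\end{lemma}

\begin{proof}
Apply \eqref{structure} to $f(r,s)=e^{rH_{z(s)}}p(s)$, $0\leq r\leq1$. With primes denoting $r$-derivatives, we have $w'=\dot z+Az$ and $A'=R_f(z,w)$, together with $w(0)=b$, $w(1)=a$ and $A(1)=0$. Hence $w''=-R_f(w,z)z$ and $w=(1-r)b+ra+O(|z|^2)$. Since $R_f=R_p+O(|z|)$, the lemma follows from
\[\dot z=w'(1)=a-b+\int_0^1rw''\,dr,\qquad\omega(\dot p)=A(0)=\int_0^1R_f(w,z)\,dr.\qedhere\]
\end{proof}

\section{Path probability on the manifold} \label{sec:OM}
\subsection{The curvature potential}
Let $\BB$ be the open unit ball in $\R^d$. Let $\mu$ be the first Dirichlet eigenvalue of $-\frac12\sum_k\lambda_k^2\partial_k^2$ in $\BB$, with eigenfunction $\phi>0$ normalized by $\int_\BB\phi^2=1$. We write
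$$\calA=\frac12\sum_{k=1}^d\lambda_k^2\partial_k^2+\mu,$$
so that $\calA\phi=0$. The function $\phi$ is smooth on $\overline\BB$ and even in each coordinate, and
\begin{equation}\label{moment}
\int_\BB z_j\phi\,\partial_k\phi\,dz=-\tfrac12\delta_{jk}.
\end{equation}
Define the \emph{curvature potential} $V:OM\to\R$ by
\begin{equation}\label{V}
V(p)=\frac1{12}\tr(C\Ric_p)+\frac13\int_\BB\langle R_p(C\nabla\phi,z)z,\nabla\phi\rangle\,dz.
\end{equation}

\begin{proposition}\label{prop:weights}
We have $V(p)=\sum_{i<j}\beta_{ij}\sec(p_i,p_j)$, where $p_i=pe_i$ and
$$\beta_{ij}=\frac{\lambda_i^2+\lambda_j^2}{12}+\frac13\int_\BB(\lambda_j^2z_i\partial_j\phi-\lambda_i^2z_j\partial_i\phi)(z_i\partial_j\phi-z_j\partial_i\phi)\,dz.$$
If $\lambda_i=\lambda_j$, then $\beta_{ij}=\lambda_i^2/6$. In all cases, $\beta_{ij}\geq\frac{\sqrt3}{12}\lambda_i\lambda_j>0$.
\end{proposition}

\begin{proof}
The integrand in \eqref{V} is bilinear in $z\wedge C\nabla\phi$ and $z\wedge\nabla\phi$. The $ij$-component of each of these is odd in $z_i$ and $z_j$ and even in the other coordinates. Thus only products of equal components survive integration, which gives the formula. If $\lambda_i=\lambda_j$, then $\phi$ is invariant under rotations of the $ij$-plane and the integral vanishes.

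For the lower bound, define in terms of the inner product of $L^2(\BB)$
$$a=\|z_i\partial_j\phi\|^2,\qquad b=\|z_j\partial_i\phi\|^2,\qquad m=\langle z_i\partial_j\phi,z_j\partial_i\phi\rangle,\qquad\delta=m-\tfrac14.$$
Put also $S=\lambda_i^2+\lambda_j^2$, $D=|\lambda_i^2-\lambda_j^2|$, $G=\lambda_i\lambda_j$ and $N=\lambda_j^2a+\lambda_i^2b$. Then $3\beta_{ij}=N-S\delta$. The functions $z_i\partial_j\phi-z_j\partial_i\phi$ and $z_iz_j\phi$ both vanish on $\partial\BB$, and
$$\calA(z_i\partial_j\phi-z_j\partial_i\phi)=(\lambda_i^2-\lambda_j^2)\partial_i\partial_j\phi,\qquad\calA(z_iz_j\phi)=\lambda_i^2z_j\partial_i\phi+\lambda_j^2z_i\partial_j\phi.$$
As $\int z_iz_j\phi\,\partial_i\partial_j\phi=\frac12-m$, Green's identity for these two functions gives $\lambda_i^2b-\lambda_j^2a=2(\lambda_i^2-\lambda_j^2)\delta$. Using $ab\geq m^2$, we obtain
$$N^2\geq4D^2\delta^2+4G^2m^2.$$
If $\delta\leq0$, then $N-S\delta\geq\frac12G+(2G-S)\delta\geq\frac12G$. If $\delta>0$, then $S^2=D^2+4G^2$ and $S\leq D+2G$ yield
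$$N^2-\big(S\delta+\tfrac{\sqrt3}4G\big)^2\geq3D^2\delta^2+2G\delta\big(G-\tfrac{\sqrt3}4S\big)+\tfrac1{16}G^2\geq\big(\sqrt3D\delta-\tfrac14G\big)^2\geq0.$$
In both cases $3\beta_{ij}\geq\frac{\sqrt3}4G$.
\end{proof}

\subsection{The Onsager-Machlup function}
For a curve $\gamma$ of finite energy starting at $x$, define
$$P_\ve(\gamma)=\PP\big(d_g(X_t,\gamma(t))<\ve\text{ for all }t\in[0,T]\big),\qquad\OM(\gamma)=E(\gamma)-\int_0^TV(f(t))\,dt.$$

\begin{theorem}\label{th:OM}
For every Riemannian manifold, every positive definite $\Sigma$ and every curve $\gamma$ of finite energy starting at $x$,
$$\lim_{\ve\downarrow0}e^{\mu T/\ve^2}P_\ve(\gamma)=\phi(0)\Big(\int_\BB\phi\,dz\Big)e^{-\OM(\gamma)}.$$
In particular, $P_\ve(\gamma_1)/P_\ve(\gamma_2)\to\exp(\OM(\gamma_2)-\OM(\gamma_1))$ for any two such curves.
\end{theorem}

\begin{remark}[Comparison with the isotropic case]
If $\Sigma$ is the identity, then all $\beta_{ij}$ equal $\frac16$ and $V=\frac1{12}\Scal$, which is the result of \cite{TW,FK}. In general $V$ depends on the position of the eigenspaces of $\Sigma_t$, and therefore on the whole past of the curve.
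\end{remark}

\begin{definition}
A curve from $x$ to $y$ is \emph{most probable} if it minimizes $\OM$ among all curves of finite energy on $[0,T]$ with these endpoints.
\end{definition}

By Theorem~\ref{th:OM}, this means that $\lim_{\ve\downarrow0}P_\ve(\tilde\gamma)/P_\ve(\gamma)\leq1$ for every competitor~$\tilde\gamma$.

\section{Asymptotics of tube probabilities} \label{sec:proof}
In this section $\gamma$ is fixed, and $K,c>0$ denote constants independent of $\ve$. Unless otherwise stated, $C^j$ means $C^j(\overline\BB\times\Ort(d))$. We write $L^1(C^j)$ and $L^2(C^j)$ for the spaces of $C^j$-valued functions of $t\in[0,T]$, and $\nabla$ for the gradient in $z$.

\subsection{The generator in the tube}
Let $\ve$ be small. As long as $d_g(X_t,\gamma(t))\leq2\ve$, we define $z_t\in\R^d$ and $q_t\in\Ort(d)$ by
$$(\gamma(t),U_t)=\Psi(f(t)q_t,\ve z_t).$$
Then $z_0=0$, $q_0=1_d$ and $P_\ve(\gamma)=\PP(\tau>T)$, where $\tau$ is the exit time of $z_t$ from $\BB$. We abbreviate
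$$p=f(t)q,\qquad b=q^{-1}v(t).$$
Since $f(t)$ is parallel, $\omega(\dot p)=q^{-1}\dot q$, and $\xi_A$ becomes a left-invariant vector field in the variable $q$. By Lemma~\ref{lem:coord}, the vector field $H_{e_k}$ takes the form
$$\ve^{-1}\partial_k+\ve Y_k+O(\ve^2),\qquad Y_k=-\tfrac13\langle R_p(e_k,z)z,\nabla\rangle+\tfrac12\xi_{R_p(e_k,z)},$$
where the remainder is bounded by $K\ve^2$ together with its derivatives in $(z,q)$. The motion of $\gamma$ contributes the drift $-\ve^{-1}\langle b,\nabla\rangle+O(\ve|v|)$.

Let $\calG_\ve$ be the space-time generator of $(z_t,q_t)$ plus the constant $\mu/\ve^2$. Then
\begin{equation}\label{generator}
\calG_\ve=\partial_t+\ve^{-2}\calA-\ve^{-1}\langle b,\nabla\rangle+\calB+\ve(1+|v|)\calE_\ve,
\end{equation}
where $\calB=\frac12\sum_k\lambda_k^2(\partial_kY_k+Y_k\partial_k)$ and $\calE_\ve$ is a second order operator in $(z,q)$ with coefficients bounded uniformly in $t$ and $\ve$.

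\begin{lemma}\label{lem:average}
For every smooth function $F$ of $q$ alone, $\int_\BB\phi\,\calB(F\phi)\,dz=V(p)F$.
\end{lemma}

\begin{proof}
Since $R_p(e_k,e_k)=0$, the part of $\calB$ that differentiates in $q$ is equal to $\frac12\sum_k\lambda_k^2\xi_{R_p(e_k,z)}\partial_k$. By \eqref{moment}, it contributes $-\frac14\sum_k\lambda_k^2\xi_{R_p(e_k,e_k)}F=0$.

Let $Y_k'$ be the $z$-component of $Y_k$. Its divergence is $\frac13\Ric_p(e_k,z)$. Integration by parts and \eqref{moment} give
$$\frac12\int_\BB\phi\,(\partial_kY_k'+Y_k'\partial_k)\phi\,dz=-\int_\BB\partial_k\phi\,Y_k'\phi\,dz+\frac1{12}\Ric_p(e_k,e_k).$$
Multiplying by $\lambda_k^2$ and summing over $k$, we obtain \eqref{V}.
\end{proof}

The first half of this proof shows that the rotation $q_t$ has no average drift. We may therefore treat $q$ as a frozen parameter to leading order.

\subsection{An approximate solution of the backward equation}
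Define
$$F(t,q)=\exp\Big(-\int_t^T\Big(\tfrac12\langle C^{-1}q^{-1}v(s),q^{-1}v(s)\rangle-V(f(s)q)\Big)ds\Big).$$
This function is absolutely continuous in $t$ with values in $C^2$. It is bounded below by a positive constant, and satisfies $F(T,q)=1$ and $F(0,1_d)=e^{-\OM(\gamma)}$.

\begin{lemma}\label{lem:test}
There are functions $\Phi_\ve(t,z,q)$, absolutely continuous in $t$ with values in $C^2$, such that as $\ve\to0$,
$$\sup|\Phi_\ve-F\phi|\to0,\qquad\sup_{|z|=1}|\Phi_\ve|=O(\ve^3),\qquad\|\calG_\ve\Phi_\ve\|_{L^1(C^0)}\to0.$$
\end{lemma}

\begin{proof}
We add two correctors to $F\phi$. The first removes the term of order $\ve^{-1}$ in \eqref{generator} without differentiating $v$. Extend $v$ by zero, let $k$ be the function of Lemma~\ref{lem:kernel} with $h=\ve^6$, and put
\begin{align*}
\psi(t,z,q)&=-\ve^{-1}\int_t^\infty\big\langle k(\ve^{-2}(s-t),z),q^{-1}v(s)\big\rangle\,ds\\
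&=-\ve\int_0^\infty\langle k(r,z),q^{-1}v(t+\ve^2r)\rangle\,dr.
\end{align*}
Since $\partial_rk=\calA k$ and $k(0)=\nabla\phi$, for almost every $t$ we have
\begin{equation}\label{psieq}
(\partial_t+\ve^{-2}\calA)\psi=\ve^{-1}\langle b,\nabla\phi\rangle.
\end{equation}

We need four estimates on $\psi$. Derivatives in $q$ cause no difficulty, as $\psi$ is linear in $q^{-1}$. The Cauchy-Schwarz inequality and the bound $|k|\leq Ke^{-cr}$ give
\begin{equation}\label{psi0}
\|\psi(t)\|_{C^0}\leq K\|v\|_{L^2[t,t+\ve]}+Ke^{-c/\ve}\|v\|_{L^2}\to0
\end{equation}
uniformly in $t$. On $|z|=1$ only the values $r\leq h$ contribute, so
\begin{equation}\label{psibd}
\sup_{|z|=1}|\psi|\leq Kh^{1/2}\|v\|_{L^2}=O(\ve^3).
\end{equation}
By Minkowski's inequality and the $C^2$-bound on $k$,
\begin{equation}\label{psi2}
\|\psi\|_{L^2(C^2)}\leq K\ve h^{-1/12}\|v\|_{L^2}=O(\ve^{1/2}).
\end{equation}
Finally, write $\psi_1=\langle C^{-1}b,z\rangle\phi$. The formula for $\int k\,dr$ and the $C^1$-bound on $k$ give
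\begin{equation}\label{psi1}
\|\ve^{-1}\psi-\psi_1\|_{L^2(C^1)}\leq Kh+K\int_0^\infty r^{-7/12}e^{-cr}\|v(\cdot+\ve^2r)-v\|_{L^2}\,dr\to0,
\end{equation}
because translation is continuous in $L^2$.

From \eqref{generator} and \eqref{psieq} we obtain
\begin{align*}
\calG_\ve\big(F(\phi+\psi)\big)={}&\Theta+(\partial_tF)\psi+\calB(F\psi)-F\langle b,\nabla(\ve^{-1}\psi-\psi_1)\rangle\\
&+\ve(1+|v|)\calE_\ve(F\phi+F\psi),
\end{align*}
where
$$\Theta=\partial_t(F\phi)+\calB(F\phi)-F\langle b,\nabla\psi_1\rangle\in L^1(C^0)$$
does not depend on $\ve$. By \eqref{psi0}, \eqref{psi2} and \eqref{psi1}, all the terms after $\Theta$ tend to zero in $L^1(C^0)$. By \eqref{moment}, $\int_\BB\phi\langle b,\nabla\psi_1\rangle\,dz=\frac12\langle C^{-1}b,b\rangle$. Lemma~\ref{lem:average} and the definition of $F$ then show that
$$\int_\BB\Theta\phi\,dz=\partial_tF+V(p)F-\tfrac12\langle C^{-1}b,b\rangle F=0.$$

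Given $\delta>0$, choose a function $\Theta_\delta$, smooth in $(t,z,q)$, with $\|\Theta-\Theta_\delta\|_{L^1(C^0)}<\delta$ and $\int_\BB\Theta_\delta\phi\,dz=0$. This is possible by density, followed by projection. Since $\phi$ spans the Dirichlet kernel of $\calA$, there is a smooth $\psi_\delta$ that vanishes on $|z|=1$ and satisfies $\calA\psi_\delta=-\Theta_\delta$. By \eqref{generator},
$$\|\calG_\ve(\ve^2\psi_\delta)+\Theta_\delta\|_{C^0}\leq K_\delta\,\ve(1+|v|).$$
We take $\Phi_\ve=F(\phi+\psi)+\ve^2\psi_{\delta(\ve)}$, with $\delta(\ve)\to0$ sufficiently slowly. The boundary estimate is \eqref{psibd}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:OM}}
Put
$$J(t)=e^{\mu t/\ve^2}\PP(\tau>t),\qquad J^*=\sup_{[0,T]}J.$$
We have $1\leq J^*<\infty$, but we do not yet know that $J^*$ stays bounded as $\ve\to0$.

Apply It\^o's formula to $e^{\mu t/\ve^2}\Phi_\ve(t,z_t,q_t)$, stopped at $\tau$, and take expectations. The drift term is at most $J^*\|\calG_\ve\Phi_\ve\|_{L^1(C^0)}=o(J^*)$ in absolute value. Since
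$$\E\big[e^{\mu(\tau\wedge T)/\ve^2}\big]=1+\mu\ve^{-2}\int_0^TJ\,dt\leq K\ve^{-2}J^*,$$
the paths that exit contribute $O(\ve J^*)$. Lemma~\ref{lem:test} therefore gives, uniformly in $t\in[0,T]$,
\begin{equation}\label{Ito}
e^{\mu t/\ve^2}\,\E\big[F(t,q_t)\phi(z_t);\tau>t\big]=\phi(0)e^{-\OM(\gamma)}+o(J^*).
\end{equation}

It remains to remove the factor $\phi(z_t)$. Fix $N>0$, let $t\in[N\ve^2,T]$ and put $t'=t-N\ve^2$. On $\{\tau>t'\}$, and until $|z|$ reaches $2$, we have
$$z_{t'+\ve^2r}=z_{t'}+\Lambda\tilde B_r+\varrho_r,\qquad0\leq r\leq N.$$
Here $\tilde B$ is a Brownian motion independent of the past $\mathcal F_{t'}$. The remainder $\varrho$ is the sum of a martingale with quadratic variation at most $KN\ve^4$ and a drift bounded by
$$KN\ve^2+K\ve^{-1}\int_{t'}^t|v|\,ds\leq KN\ve^2+K\sqrt N\|v\|_{L^2[t',t]}.$$
Both bounds tend to zero uniformly in $t$. The probability that $z+\Lambda\tilde B_r$ stays in the centred ball of radius $\rho$ for $r\leq N$ is continuous in $(z,\rho)$, by Brownian scaling. Comparing with radii slightly smaller and slightly larger than $1$, we get
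$$\PP(\tau>t\mid\mathcal F_{t'})=e^{-\mu N}(e^{N\calA}1)(z_{t'})+o(1)\qquad\text{on }\{\tau>t'\},$$
uniformly. Here $e^{r\calA}$ is the Dirichlet semigroup. Put $c_0=\int_\BB\phi$. The eigenfunction expansion shows that $\eta_N=\sup|e^{N\calA}1-c_0\phi|$ tends to zero as $N\to\infty$. Consequently
\begin{equation}\label{mixing}
\Big|J(t)-c_0e^{\mu t'/\ve^2}\E[\phi(z_{t'});\tau>t']\Big|\leq(\eta_N+o(1))J^*.
\end{equation}

Since $F$ is bounded below, \eqref{Ito} and \eqref{mixing} give $J(t)\leq K+(\eta_N+o(1))J^*$ for $t\geq N\ve^2$. For smaller $t$ we have $J(t)\leq e^{\mu N}$. Choosing one $N$ with $\eta_N<\frac12$, we conclude that $J^*$ stays bounded as $\ve\to0$.

Now let $N$ be arbitrary and take $t=T$. Then $F(t',\cdot)\to1$ uniformly, so \eqref{Ito} and \eqref{mixing} give
$$\limsup_{\ve\downarrow0}\big|J(T)-c_0\phi(0)e^{-\OM(\gamma)}\big|\leq\eta_N\limsup_{\ve\downarrow0}J^*.$$
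Letting $N\to\infty$ completes the proof. \qed

\subsection{Drift and time-dependent covariance}
The argument also covers the Riemannian processes of full rank considered in \cite{GS2}, with the Levi-Civita connection. Let $C(t)$ be a smooth family of positive definite symmetric matrices, and let $Z_t$ be a smooth time-dependent vector field with horizontal lift $hZ_t$. Consider $X_t=\pi(U_t)$, where
$$dU_t=\sum_{k=1}^dH_{C(t)^{1/2}e_k}|_{U_t}\circ dB^k_t+hZ_t|_{U_t}\,dt,\qquad U_0=f^x.$$
Let $\mu_t$ and $\phi_t$ be the first Dirichlet eigenvalue and eigenfunction of $-\frac12\sum C_{kl}(t)\partial_k\partial_l$ in $\BB$, and define $\calA_t$ and $V_t$ accordingly, the latter by \eqref{V}.

\begin{theorem}\label{th:drift}
Let $\gamma$ be a curve of finite energy starting at $x$, and put $u=f^{-1}(\dot\gamma-Z_t(\gamma))$. As $\ve\downarrow0$, the quantity $\exp(\ve^{-2}\int_0^T\mu_t\,dt)P_\ve(\gamma)$ converges to
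$$\phi_0(0)\Big(\int_\BB\phi_T\,dz\Big)\exp\Big(-\int_0^T\Big(\tfrac12\langle C(t)^{-1}u,u\rangle+\tfrac12\DIV Z_t(\gamma)-V_t(f)\Big)dt\Big).$$
\end{theorem}

\begin{proof}
The eigenvalue is simple, so $\mu_t$ and $\phi_t$ are smooth in $t$. Lemma~\ref{lem:average} is invariant under rotations of $\R^d$ and hence holds for each $C(t)$. We repeat the proof above with the following four changes.
\begin{enumerate}[\rm (1)]
\item By Lemma~\ref{lem:coord}, the drift adds $\ve^{-1}\langle p^{-1}Z_t(\gamma),\nabla\rangle+\langle p^{-1}\nabla_{pz}Z_t,\nabla\rangle+O(\ve)$ to the generator. The first term replaces $v$ by $u$. The second is included in $\calB$, and by \eqref{moment} it changes $V_t$ to $V_t-\frac12\DIV Z_t$ in Lemma~\ref{lem:average}. We make the same changes in $F$.
\item The function $\Theta$ now contains the term $F\partial_t\phi_t$, which is orthogonal to $\phi_t$.
\item We define $\psi(t,\cdot)$ using the function $k^t$ belonging to $C(t)$. Then \eqref{psieq} acquires the term $-\ve\int_0^\infty\langle\partial_tk^t(r),q^{-1}u(t+\ve^2r)\rangle\,dr$. This is $O(\ve)$ in $L^2(C^0)$ by the last part of Lemma~\ref{lem:kernel}.
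\item The weight $e^{\mu t/\ve^2}$ is replaced by $\exp(\ve^{-2}\int_0^t\mu_s\,ds)$, and in \eqref{mixing} we freeze the covariance at $C(t')$. The convergence $e^{N\calA_{t'}}1\to\phi_{t'}\int\phi_{t'}$ is uniform in $t'$ by compactness. \qedhere
\end{enumerate}
\end{proof}

\section{Dynamics} \label{sec:dynamics}
\subsection{Equations for most probable paths}
We return to constant covariance and zero drift. Along a curve with parallel eigenframe $f_1,\dots,f_d$, define a vector field $\nabla^hV$ and a two-vector field $\nabla^vV$ by
$$\langle\nabla^hV,w\rangle=\sum_{i<j}\beta_{ij}\langle(\nabla_wR)(f_i,f_j)f_j,f_i\rangle,\qquad\nabla^vV=2\sum_{i<j}\beta_{ij}\,[R(f_i,f_j),f_i\wedge f_j].$$
These are the horizontal and vertical gradients of $V$. For the second, write $V=-\sum\beta_{ij}\langle R(f_i\wedge f_j),f_i\wedge f_j\rangle$ and note that an infinitesimal rotation $A$ of the frame changes $f_i\wedge f_j$ by $[A,f_i\wedge f_j]$.

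\begin{theorem}\label{th:dynamics}
Every most probable path $\gamma$ from $x$ to $y$ is smooth and solves
\begin{equation}\label{mpp}
\left\{\quad\begin{aligned}
D_t\dot\gamma&=\Sigma_t\big(R(\chi)\dot\gamma-\nabla^hV\big),\\
D_t\chi&=\dot\gamma\wedge\Sigma_t^{-1}\dot\gamma+\nabla^vV,\qquad\chi(T)=0.
\end{aligned}\right.
\end{equation}
The quantity $\frac12\langle\Sigma_t^{-1}\dot\gamma,\dot\gamma\rangle_g+V(f(t))$ is constant along it. If $M$ is complete and its sectional curvature is bounded above, then a most probable path exists for every $y$ and $T$.
\end{theorem}

\begin{proof}
We follow the variational argument of \cite{GS1} and write all tensors in the frame $f(t)$. Let $w:[0,T]\to\R^d$ be smooth and vanish at the endpoints, and consider the curves $\exp_{\gamma(t)}(sf(t)w(t))$ with their parallel frames. By \eqref{structure}, at $s=0$ we have $\partial_sv=\dot w-Av$, where $\dot A=R_f(v,w)$ and $A(0)=0$. Define $\chi$ by the second line of \eqref{mpp}. Then
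\begin{align*}
0=\partial_s\OM&=\int_0^T\Big(\langle C^{-1}v,\dot w\rangle-\langle\nabla^hV,w\rangle-\langle v\wedge C^{-1}v+\nabla^vV,A\rangle\Big)dt\\
&=\int_0^T\Big(\langle C^{-1}v,\dot w\rangle+\langle R_f(\chi)v-\nabla^hV,w\rangle\Big)dt.
\end{align*}
In the second step we integrated by parts, using $A(0)=\chi(T)=0$ and $\langle\chi,R_f(v,w)\rangle=\langle R_f(\chi)v,w\rangle$. Hence $v$ is absolutely continuous and satisfies the first line of \eqref{mpp}. The triple $(f,v,\chi)$ solves a smooth system of ordinary differential equations and is therefore smooth. The conservation law follows from $\langle R_f(\chi)v,v\rangle=0$ and $\frac d{dt}V(f)=\langle\nabla^hV,v\rangle$.

For existence, Proposition~\ref{prop:weights} shows that $V$ is bounded above. Along a minimizing sequence, $v_n$ is thus bounded in $L^2$, and by completeness the frames $f_n$ stay in a compact set. After passing to a subsequence, $v_n\to v$ weakly and $f_n\to f$ uniformly, with $\dot f=H_v$. The energy is weakly lower semicontinuous and the potential term converges, so the limit is a minimizer.
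\end{proof}

\subsection{Consequences of Theorem~\ref{th:dynamics}}
The system \eqref{GS} is what remains of \eqref{mpp} when the force $\nabla^hV$ and the torque $\nabla^vV$ are dropped.

\begin{corollary}\label{cor:compare}
\begin{enumerate}[\rm (a)]
\item If $M$ is locally symmetric, then a path is most probable if and only if it is development most probable. In particular, most probable paths solve \eqref{GS}.
\item If $M$ is a surface with Gaussian curvature $\kappa$, then $\nabla^vV=0$ and $\nabla^hV=\beta_{12}\nabla\kappa$. If $\kappa(x)\neq\kappa(y)$, then no development most probable path from $x$ to $y$ is most probable.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\nabla R=0$, then $V(f(t))=V(f^x)$ along every curve, so $\OM-E$ is constant. This proves (a). On a surface $V=\beta_{12}\kappa$, with $\beta_{12}>0$. Along a minimizer of $E$, the quantity $\langle\Sigma_t^{-1}\dot\gamma,\dot\gamma\rangle_g$ is constant. If that curve is also most probable, the conservation law forces $\kappa$ to be constant along it.
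\end{proof}

\section{Most probable paths on spheres and hyperbolic spaces} \label{sec:spaceforms}
\subsection{The classification}
Let $M$ be complete and simply connected, with constant curvature $\kappa\neq0$. Put $\sigma_i=\kappa\lambda_i^2$. For a unit vector $\nu\in\R^d$, let $n(s)$ be the motion on the unit sphere of the C.~Neumann system released from rest at $\nu$:
\begin{equation}\label{Neumann}
\ddot n=(\kappa C-Q)n,\qquad Q=\kappa\langle Cn,n\rangle+|\dot n|^2,\qquad n(0)=\nu,\quad\dot n(0)=0.
\end{equation}
For $d=2$ this is the pendulum of \cite[Section~6]{GS1}. For $\sigma\in\mathbb C$, let $m_\sigma$ be the solution of
\begin{equation}\label{Hill}
\ddot m=(\sigma-Q(s))m
\end{equation}
with $m_\sigma(0)=1$ and $\dot m_\sigma(0)=0$. Define
$$\ell_*(\nu)=\inf\Big\{\ell>0:\int_0^\ell m_0(s)\,m_{\sigma_1}(s)\,ds=0\Big\}\in(0,\infty].$$

\begin{theorem}\label{th:spaceform}
The non-constant most probable paths on $[0,T]$ starting at $x$ are exactly the curves given by
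$$\dot\gamma(t)=\frac\ell T\,f(t)\,\Lambda\,n\Big(\ell-\frac{\ell t}T\Big),\qquad|\nu|=1,\qquad0<\ell\leq\ell_*(\nu),\quad\ell<\infty.$$
If $\ell<\ell_*(\nu)$, then $\gamma$ is the only most probable path from $x$ to $\gamma(T)$.
\end{theorem}

No assumption is made on the multiplicities of the eigenvalues. By Corollary~\ref{cor:compare}, it suffices to classify the minimizers of $E$. We do so in the next three subsections.

\subsection{Reduction to a control problem}
Realize $M$ as the component of $e_0$ in
$$\Big\{z\in\R^{1+d}:z_0^2+\kappa\sum_{i=1}^dz_i^2=1\Big\},$$
with metric $\kappa^{-1}dz_0^2+\sum_{i\geq1}dz_i^2$, and take $x=e_0$ and $f^x=(e_1,\dots,e_d)$. The matrix $\Gamma=(\gamma,f_1,\dots,f_d)$ satisfies $\dot\Gamma=\Gamma\,\mathsf K(v)$, where $\mathsf K(v)e_0=v$ and $\mathsf K(v)e_i=-\kappa v_ie_0$. Hence the curve $z(s)=\Gamma(T-s)^{-1}\gamma(T)$ runs from $e_0$ to $\gamma(T)$ and solves $\dot z=\mathsf K(v(T-s))z$. If we write $v(T-s)=\Lambda n(s)$, this reads
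\begin{equation}\label{control}
\dot z_i=\lambda_in_iz_0,\qquad\dot z_0=-\kappa\sum_{i=1}^d\lambda_in_iz_i,\qquad z(0)=e_0.
\end{equation}
So we must minimize $\frac12\int|n|^2ds$ over all controls $n$ steering \eqref{control} to $y$. This is a sub-Riemannian problem, whose vector fields span $T_zM$ whenever $z_0\neq0$. Minimizers have constant $|n|$, and we rescale time so that $|n|=1$ on $[0,\ell]$.

Because the vector fields span $T_{e_0}M$, there are no abnormal extremals from $e_0$. By the maximum principle, a minimizer is an extremal of the Hamiltonian $\frac12\sum n_i^2$, where $n_i=\lambda_i(z_0P_i-\kappa z_iP_0)$, and we may take $P_0(0)=0$. In particular, \emph{all minimizers are real analytic}.

Introduce the planar vectors $Y_0=(z_0,P_0)$ and $Y_i=\lambda_i(\kappa z_i,P_i)$, and write $[\cdot,\cdot]$ for the determinant. Hamilton's equations become
$$n_i=[Y_0,Y_i],\qquad\dot Y_i=\sigma_in_iY_0,\qquad\dot Y_0=-\sum_{i=1}^dn_iY_i.$$
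Thus $[\dot Y_0,Y_0]=|n|^2=1$. Differentiating this shows that $\ddot Y_0=-QY_0$ for some function $Q$. It follows that $\dot n_i=[\dot Y_0,Y_i]$ and $\ddot n_i=(\sigma_i-Q)n_i$.

At $s=0$ we have $Y_0=(1,0)$, $Y_i=(0,\nu_i)$ and $\dot Y_0=(0,-1)$, where $\nu=n(0)$ is an arbitrary unit vector. Hence $\dot n(0)=0$, and $|n|=1$ identifies $Q$ as in \eqref{Neumann}. The extremals are therefore the solutions of \eqref{Neumann}, and
\begin{equation}\label{zformula}
\begin{gathered}
z_0=m_0,\qquad n_i=\nu_im_{\sigma_i},\qquad z_i(s)=\lambda_i\nu_i\int_0^sm_0m_{\sigma_i},\\
z_0\dot n_i-\dot z_0n_i=\kappa\lambda_iz_i.
\end{gathered}
\end{equation}
The last identity holds since both sides vanish at $0$ and have the derivative $\sigma_iz_0n_i$. The zeros of $z_0$ are isolated.

\subsection{Loss of optimality after $\ell_*$}
Suppose that $\ell>\ell_*(\nu)$. By \eqref{zformula}, $z_1(\ell_*)=0$.

If $\nu_1\neq0$, change the sign of $n_1$ on $[0,\ell_*]$. This reflects $z_1$ on that interval and changes neither the endpoint nor the cost. The new control is not analytic, so neither control is minimizing.

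If $\nu_1=0$, consider the extremals with initial vectors $\nu\cos\delta+e_1\sin\delta$. By symmetry, their coordinates $z_j$ with $j\neq1$ are even in $\delta$. By \eqref{zformula}, the derivative of $z_1(\ell_*)$ at $\delta=0$ is $\lambda_1\int_0^{\ell_*}m_0m_{\sigma_1}=0$. So $\ell_*$ is a conjugate time. A normal geodesic without abnormal segments is not minimizing beyond a conjugate time \cite[Chapter~8]{ABB}. Our geodesic has no abnormal segments, since the zeros of $z_0$ are isolated. Hence it is not minimizing on $[0,\ell]$.

\subsection{Optimality up to $\ell_*$}
The set of $\ell$ for which an extremal is minimizing on $[0,\ell]$ is closed. We may therefore assume that $0<\ell<\ell_*(\nu)$ and that the endpoint $y=z(\ell)$ has $y_0\neq0$.

Let $w_\sigma$ be the solution of \eqref{Hill} with the same value and derivative as $z_0$ at $s=\ell$. Define the entire functions
$$\alpha(\sigma)=w_\sigma(0),\qquad\zeta(\sigma)=-\dot w_\sigma(0).$$
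Then $\alpha(0)=1$ and $\zeta(0)=0$. Constancy of the Wronskian of $w_\sigma$ and $m_\sigma$ gives
\begin{equation}\label{zeta}
\zeta(\sigma)=(z_0\dot m_\sigma-\dot z_0m_\sigma)(\ell)=\sigma\int_0^\ell m_0m_\sigma\,ds.
\end{equation}
The zeros of $\zeta$ are eigenvalues of a self-adjoint Sturm-Liouville problem, so they are real. Integrating $\partial_s(w\,\partial_\sigma\dot w-\dot w\,\partial_\sigma w)=w^2$ over $[0,\ell]$ shows that
\begin{equation}\label{positive}
\alpha(\sigma)\zeta'(\sigma)=\int_0^\ell w_\sigma^2\,ds>0\qquad\text{whenever }\zeta(\sigma)=0.
\end{equation}
For large $\sigma=\rho^2$ with $\operatorname{Re}\rho\geq0$, variation of constants gives the usual estimates
\begin{equation}\label{asymptotics}
\alpha=y_0\cosh\rho\ell+O(|\rho|^{-1}e^{\ell\operatorname{Re}\rho}),\qquad\zeta=y_0\rho\sinh\rho\ell+O(e^{\ell\operatorname{Re}\rho}).
\end{equation}
Let $I$ be the closed interval between $0$ and $\sigma_1$. It contains all the $\sigma_i$.

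\begin{lemma}\label{lem:Pell}
The function $\zeta$ has no zero in $I\setminus\{0\}$. Furthermore,
\begin{equation}\label{Pell}
\alpha(\sigma)^2+\zeta(\sigma)^2\sum_{i=1}^d\frac{\nu_i^2}{\sigma_i-\sigma}=W(\sigma):=y_0^2+\sum_{i=1}^d\frac{\kappa^2\lambda_i^2y_i^2}{\sigma_i-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
For real $\sigma$, the vector $Y=\dot m_\sigma Y_0-m_\sigma\dot Y_0$ never vanishes. It satisfies $Y(0)=(0,1)$ and $\dot Y=\sigma[Y_0,Y]Y_0$. By \eqref{zeta}, its first component is $\sigma\int_0^sm_0m_\sigma$. Writing $Y=|Y|(\sin\vartheta,\cos\vartheta)$, we find
$$\dot\vartheta=\sigma(z_0\cos\vartheta-P_0\sin\vartheta)^2,\qquad\vartheta(0)=0.$$
For $\sigma=\sigma_1$, the definition of $\ell_*$ gives $|\vartheta(\ell)|<\pi$. By comparison of scalar differential equations, $0<|\vartheta(\ell)|<\pi$ for all $\sigma\in I\setminus\{0\}$. This proves the first statement.

For the second, let $w=w_\sigma$ and consider
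$$w^2+\sum_{i=1}^d\frac{(w\dot n_i-\dot wn_i)^2}{\sigma_i-\sigma}.$$
Its $s$-derivative is $2w\dot w+2w\sum n_i(w\dot n_i-\dot wn_i)$, which vanishes because $|n|=1$. By \eqref{zformula}, its values at $s=0$ and $s=\ell$ are the two sides of \eqref{Pell}.
\end{proof}

The point of \eqref{Pell} is that $W$ depends only on the endpoint $y$. Note also that $y\neq e_0$, by \eqref{zformula}, \eqref{zeta} and the first part of the lemma.

By Theorem~\ref{th:dynamics} there is a minimizer from $e_0$ to $y$, of some length $\tilde\ell\leq\ell$. Let $\tilde\alpha$ and $\tilde\zeta$ be its associated functions. They satisfy \eqref{asymptotics} with $\tilde\ell$ in place of $\ell$, and \eqref{Pell} with the same $W$, since neither formula uses the condition $\ell<\ell_*$. As $\zeta(0)=\tilde\zeta(0)=0$ and $\alpha(0)=\tilde\alpha(0)=1$, the identity \eqref{Pell} shows that $\alpha-\tilde\alpha=O(\sigma^2)$ near $0$. Therefore
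$$G=\frac{\alpha-\tilde\alpha}\zeta$$
is holomorphic at $0$ and vanishes there. By \eqref{asymptotics} and $\tilde\ell\leq\ell$, we have $G=O(|\sigma|^{-1/2})$ on the circles $|\sigma|=((j+\frac12)\pi/\ell)^2$, $j\to\infty$. Integrating $G(\sigma)/\sigma$ over these circles gives
\begin{equation}\label{residue}
\sum_{\sigma\neq0,\ \zeta(\sigma)=0}\frac{\alpha(\sigma)}{\zeta'(\sigma)}\cdot\frac1\sigma\Big(1-\frac{\tilde\alpha(\sigma)}{\alpha(\sigma)}\Big)=0.
\end{equation}

We claim that no term of this sum is positive. The first factor is positive by \eqref{positive}. By Lemma~\ref{lem:Pell}, each zero $\sigma$ in the sum lies outside $I$ and satisfies $\alpha(\sigma)^2=W(\sigma)>0$. There are two cases.
\begin{enumerate}[$\bullet$]
\item If $\sigma<\min I$, then $\sigma<0$, and \eqref{Pell} gives $\tilde\alpha(\sigma)^2\leq W(\sigma)$. Hence $\tilde\alpha(\sigma)/\alpha(\sigma)\leq1$.
\item If $\sigma>\max I$, then $\sigma>0$. On $[\sigma,\infty)$ the function $W$ is non-decreasing, and \eqref{Pell} gives $\alpha^2\geq W>0$ and $\tilde\alpha^2\geq W>0$. So $\alpha$ and $\tilde\alpha$ do not change sign on this half-line, and by \eqref{asymptotics} both have the sign of $y_0$. Hence $\tilde\alpha(\sigma)/\alpha(\sigma)\geq1$.
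\end{enumerate}
This proves the claim. Every term of \eqref{residue} must then vanish, so $G$ is entire. By the maximum principle on the circles above, $G=0$. Thus $\alpha=\tilde\alpha$, and \eqref{asymptotics} gives $\tilde\ell=\ell$. Our extremal is minimizing.

Finally, let $\ell<\ell'<\ell_*$. Any minimizer from $e_0$ to $z(\ell)$, followed by the control $n|_{[\ell,\ell']}$, is a minimizer to $z(\ell')$. It is analytic and therefore coincides with $n$. This proves uniqueness and completes the proof of Theorem~\ref{th:spaceform}. \qed

\subsection{Uniqueness and principal directions}
By \eqref{zformula}, the coordinates $z_i$ with $\lambda_i=\lambda_1$ all vanish at time $\ell_*$. This gives the following consequence.

\begin{corollary}
If $y_i\neq0$ for some $i$ with $\lambda_i=\lambda_1$, then there is exactly one most probable path from $x$ to $y$.
\end{corollary}

\begin{example}
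For $\nu=e_j$, the solution of \eqref{Neumann} is constant and $\gamma$ is the Riemannian geodesic in the direction $f_j^x$. If $\lambda_j=\lambda_1$, it is most probable for as long as it is length minimizing. If $\lambda_j<\lambda_1$, put $\varrho=(\lambda_1^2/\lambda_j^2-1)^{1/2}$. The geodesic is then most probable exactly up to the Riemannian length $r$ given by the first positive root of
$$\tan r=-\varrho\tanh\varrho r\quad(\kappa=1),\qquad\qquad\varrho\tan\varrho r=-\tanh r\quad(\kappa=-1).$$
Anisotropy thus produces a cut locus even in hyperbolic space.
\end{example}

\appendix

\section{The kernel of the first corrector} \label{sec:kernel}
In this appendix, $C^j$ means $C^j(\overline\BB)$.

\begin{lemma}\label{lem:kernel}
For each $0<h<1$ there is a smooth function $k:[0,\infty)\times\overline\BB\to\R^d$ with
$$\partial_rk=\calA k,\qquad k(0)=\nabla\phi,\qquad k(r)|_{\partial\BB}=0\ \text{ for }r\geq h,$$
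such that, with constants independent of $h$,
\begin{gather*}
\|k(r)\|_{C^0}\leq Ke^{-cr},\qquad\|k(r)\|_{C^j}\leq K(r+h)^{-j/2-1/12}e^{-cr}\quad(j=1,2),\\
\Big\|\int_0^\infty k(r)\,dr+C^{-1}z\,\phi\Big\|_{C^1}\leq Kh.
\end{gather*}
If $C=C(t)$ depends smoothly on $t\in[0,T]$, then so does $k=k^t$. The constants are then uniform in $t$, and $\int_0^\infty\sup_t\|\partial_tk^t(r)\|_{C^0}\,dr\leq K$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^{6d}(\BB)$, and $W^j$ for the corresponding Sobolev spaces. With Dirichlet conditions, $\calA$ generates an analytic semigroup on $L^{6d}(\BB)$, with domain the functions in $W^2$ that vanish on $\partial\BB$, see \cite[Chapter~3]{Lun}. The top eigenvalue $0$ is simple and $\phi$ is even, so the semigroup decays exponentially on odd functions. Since $\nabla\phi$ is odd, elliptic regularity and the maximum principle give
\begin{equation}\label{semigroup}
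\|e^{r\calA}\nabla\phi\|_{W^{2j}}\leq Kr^{-j}e^{-cr}\quad(j=0,1,2),\qquad\|e^{r\calA}\nabla\phi\|_{C^0}\leq Ke^{-cr}.
\end{equation}

Fix a probability density $\varrho\in C_c^\infty(0,1)$, put $\varrho_h(r)=h^{-1}\varrho(r/h)$, and define
$$k(r)=\Big(\int_r^\infty\varrho_h\Big)\nabla\phi+\int_0^r\varrho_h(r-s)\,e^{s\calA}\nabla\phi\,ds.$$
The second term and all its $r$-derivatives lie in the domain of $\calA$. The differential operator $\calA$ annihilates $\nabla\phi$, so integration by parts in $s$ gives $\calA k=\partial_rk$. The boundary values of $k(r)$ are those of $(\int_r^\infty\varrho_h)\nabla\phi$. Elliptic regularity applied to $\calA^jk=\partial_r^jk$ shows that $k$ is smooth. The $C^0$-bound follows from \eqref{semigroup}.

For $r\leq2h$ we have $\|\calA^jk\|=\|\partial_r^jk\|\leq Kh^{-j}$ for $j\leq2$, and the boundary values of $\calA k$ are those of $-\varrho_h(r)\nabla\phi$. Applying the elliptic estimate twice gives $\|k(r)\|_{W^4}\leq Kh^{-2}$. For $r\geq2h$ we use \eqref{semigroup} with $s\geq r/2$. In both cases,
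$$\|k(r)\|_{W^4}\leq K(r+h)^{-2}e^{-cr}.$$
The bounds in $C^1$ and $C^2$ now follow from the Gagliardo-Nirenberg inequality $\|k\|_{C^j}\leq K\|k\|^{1-\vartheta}\|k\|_{W^4}^\vartheta$, with $\vartheta=\frac j4+\frac1{24}$.

The function $C^{-1}z\,\phi$ is odd, vanishes on $\partial\BB$ and satisfies $\calA(C^{-1}z\,\phi)=\nabla\phi$. Hence $\int_0^\infty e^{s\calA}\nabla\phi\,ds=-C^{-1}z\,\phi$, and
$$\int_0^\infty k\,dr=-C^{-1}z\,\phi+h\Big(\int_0^1s\varrho(s)\,ds\Big)\nabla\phi.$$

If $C$ depends on $t$, the operators $\calA_t$ have a common domain, preserve odd functions and satisfy the above estimates uniformly. Represent $e^{r\calA_t}$ on odd functions as the contour integral of $e^{r\zeta}(\zeta-\calA_t)^{-1}$ over the boundary of a fixed sector in $\{\operatorname{Re}\zeta\leq-c\}$. The $t$-derivative of the resolvent is $(\zeta-\calA_t)^{-1}\dot\calA_t(\zeta-\calA_t)^{-1}$. It has norm at most $K/|\zeta|$ on $L^{6d}$, and at most $K$ as a map into $W^2$. Therefore $\partial_t(e^{r\calA_t}\nabla\phi_t)$ is bounded by $K(1+|\log r|)e^{-cr}$ in $L^{6d}$ and by $Kr^{-1}e^{-cr}$ in $W^2$. By interpolation, its $C^0$-norm is at most $Kr^{-1/2}e^{-cr}$, after decreasing $c$. Inserting this in the definition of $k$ gives the last estimate. Smoothness in $t$ follows from the same representation and elliptic regularity.
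\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain. \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}. Cambridge University Press, 2020.

\bibitem{BS} I.~Yu. Beschastnyi and Yu.~L. Sachkov. Sub-Riemannian and almost-Riemannian geodesics on $SO(3)$ and $S^2$. arXiv:1409.1559, 2014.

\bibitem{BCPS} B.~Bonnard, O.~Cots, J.-B. Pomet and N.~Shcherbakova. Riemannian metrics on 2D-manifolds related to the Euler-Poinsot rigid body motion. \emph{ESAIM Control Optim. Calc. Var.} 20, 2014.

\bibitem{BCC} U.~Boscain, T.~Chambrion and G.~Charlot. Nonisotropic 3-level quantum systems: complete solutions for minimum time and minimum energy. arXiv:quant-ph/0409022, 2004.

\bibitem{Cap} M.~Capitaine. On the Onsager-Machlup functional for elliptic diffusion processes. In \emph{S\'eminaire de Probabilit\'es XXXIV}. Springer, 2000.

\bibitem{CG} M.~Carfagnini and M.~Gordina. On the Onsager-Machlup functional for the Brownian motion on the Heisenberg group. arXiv:1908.09182, 2019.

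\bibitem{CP} K.~A. Coulibaly-Pasquier. Onsager-Machlup functional for uniformly elliptic time-inhomogeneous diffusion. arXiv:1104.2678, 2011.

\bibitem{FK} T.~Fujita and S.~Kotani. The Onsager-Machlup function for diffusion processes. \emph{J. Math. Kyoto Univ.} 22:115--130, 1982.

\bibitem{GS1} E.~Grong and S.~Sommer. Most probable paths for anisotropic Brownian motions on manifolds. arXiv:2110.15634, 2021.

\bibitem{GS2} E.~Grong and S.~Sommer. Most probable paths for developed processes. arXiv:2211.15168, 2022.

\bibitem{JSV} B.~Jovanovi\'c, T.~\v{S}ukilovi\'c and S.~Vukmirovi\'c. Normal sub-Riemannian geodesics related to filtrations of Lie algebras. arXiv:2512.05553, 2025.

\bibitem{Lun} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{Mos} J.~Moser. Various aspects of integrable Hamiltonian systems. In \emph{Dynamical Systems (Bressanone, 1978)}, Progr. Math. 8. Birkh\"auser, 1980.

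\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}. Duke University, 1977.

\bibitem{SoSv} S.~Sommer and A.~M. Svane. Modelling anisotropic covariance using stochastic development and sub-Riemannian frame bundle geometry. \emph{J. Geom. Mech.} 9, 2017.

\bibitem{TW} Y.~Takahashi and S.~Watanabe. The probability functionals (Onsager-Machlup functions) of diffusion processes. In \emph{Stochastic Integrals}, Lecture Notes in Math. 851. Springer, 1981.

\bibitem{Zei} O.~Zeitouni. On the Onsager-Machlup functional of diffusion processes around non $C^2$ curves. \emph{Ann. Probab.} 17:1037--1054, 1989.

\end{thebibliography}

\end{document}
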